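\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\RCAo}{\mathsf{RCA}_0}
\newcommand{\RCAos}{\mathsf{RCA}_0^{*}}
\newcommand{\WO}{\mathrm{WO}(\omega^\omega)}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\calS}{\mathcal{S}}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{dfn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}

\begin{document}

\title{Reverse mathematics, Young symmetrizers,\\
and the Formanek/Lawrence Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hatzikiriakou and Simpson showed that, in characteristic $0$, the
ascending chain condition for two-sided ideals in the group algebra of
the infinite symmetric group is equivalent over $\RCAo$ to the well
orderedness of $\omega^\omega$. We give a short, self-contained proof of
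their theorem, including its extension to $\RCAos$. The proof needs
neither the branching rule, nor the classification of the ideals, nor
closed sets of diagrams. A descending sequence of ordinals is turned
directly into an ascending sequence of ideals by means of a variant of
the dominance ordering.
\end{abstract}

\tableofcontents

\section{Introduction}

\emph{Reverse mathematics} measures the strength of a theorem by finding
axioms which are equivalent to it over a weak base theory, usually
$\RCAo$. We refer to \cite{sosoa} for background. One such axiom is
$\WO$, which says that the ordinal notations below $\omega^\omega$ admit
no infinite descending sequence. Simpson \cite{hbt} proved that it is
equivalent to the Hilbert Basis Theorem.

Fix a countable field $K$ of characteristic $0$, and write $K[S]$ for
the group algebra of the group $S$ of those permutations of
$\{1,2,\ldots\}$ which move only finitely many points. Formanek and
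Lawrence \cite{fl} proved that the two-sided ideals of $K[S]$ satisfy
the ascending chain condition. Hatzikiriakou and Simpson
\cite[Theorem 4.4]{hs} proved that this too is equivalent to $\WO$. Our
aim is to give a simpler proof of their result, which appears below as
Theorem \ref{thm:main}.

The proof in \cite{hs} goes through the Formanek/Lawrence
correspondence between ideals and \emph{closed} sets of Young diagrams.
That correspondence rests on the representation theory of the finite
symmetric groups, including the branching rule, which is quoted and
whose formalization is left to the reader. One must then compute the
closure of a finite set of diagrams, and carry out two successive
subsequence constructions to obtain a closed set which exists in $\RCAo$
and is not finitely generated \cite[\S3]{hs}.

We avoid these steps by never describing the ideal generated by an
arbitrary set. To prove the chain condition, it is enough to know that
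every ideal is generated by Young symmetrizers and that the symmetrizer
of a diagram is a multiple of the symmetrizer of any subdiagram. For the
reversal we are free to choose our ideals. We choose them so that
membership is decided by the dominance ordering with the first column
left out (Lemma \ref{lem:member}), and for this a pigeonhole argument
takes the place of the branching rule. One explicit chain then refutes
both the chain condition and finite generation.

What is new is this reversal. The other ingredients are known, and we
prove them in full so that nothing beyond the basic properties of
$\RCAo$ has to be quoted. The forward direction follows the outline of
\cite{fl,hs}. Lemma \ref{lem:bad} combines the reduction to tuples in
\cite[Lemma 2.1]{hs} with the usual ordinal analysis of Dickson's Lemma;
compare \cite[Lemma 3.6]{hbt} and \cite{ffss}. The calculations in
\S\ref{sec:young} are classical, going back to Young and von Neumann;
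see \cite[\S4.2]{fh}. For the finite symmetric groups, ideals attached
to upward closed sets in the dominance ordering are familiar; see for
instance \cite{donkin}. The ideas of reading a Cantor normal form as a
diagram, and of using large generators to make a union decidable, come
from \cite[Lemmas 2.2 and 2.5]{hs}.

We use the following conventions. $\NN=\{0,1,2,\ldots\}$. A
\emph{diagram} is a nonempty finite set $D$ of pairs of positive
integers, called \emph{boxes}, which is closed downward in both
coordinates. The box $(i,j)$ lies in row $i$ and column $j$, and $|D|$
is the number of boxes. We write $A_n=K[S_n]$ for the subalgebra spanned
by the permutations of $\{1,\ldots,n\}$, so that $K[S]=\bigcup_nA_n$.
For $X\subseteq K[S]$, the notation $w\in(X)$ means that $w$ is a finite
sum of products $uxv$ with $x\in X$ and $u,v\in K[S]$. This condition is
$\Sigma^0_1$, so $(X)$ need not exist as a set in $\RCAo$. As in
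\cite{hs}, an \emph{ideal} is a two-sided ideal which does exist as a
set, and a sequence of ideals is coded by a single set. An ideal is
\emph{finitely generated} if it equals $(X)$ for some finite $X$. A
sequence of ideals is \emph{ascending} if $I_i\subsetneq I_j$ whenever
$i<j$.

In \S\ref{sec:bad} we derive from $\WO$ that the diagrams are well
partially ordered. In \S\ref{sec:young} we prove three lemmas about
Young symmetrizers. The reversal and the main theorem are in
\S\ref{sec:chains}, and in \S\ref{sec:star} we pass to the base theory
$\RCAos$.

\section{Bad sequences of diagrams}
\label{sec:bad}

A sequence of diagrams $\langle D_i\rangle_{i\in\NN}$ is \emph{bad} if
$D_i\not\subseteq D_j$ whenever $i<j$.

\begin{lem}
\label{lem:bad}
$\RCAo+\WO$ proves that there is no bad sequence of diagrams.
\end{lem}

\begin{proof}
Suppose $\langle D_i\rangle_{i\in\NN}$ is bad, and let $D_0$ fit in the
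$k\times k$ square. For $i\ge1$ the box $(k,k)$ is not in $D_i$, so
$D_i$ is covered by its first $k$ rows and first $k$ columns. Let
$v_i\in\NN^{2k}$ list their lengths. If $1\le i<j$, then some box of
$D_i$ is missing from $D_j$, so
\begin{equation}
\label{eq:bad}
v_j(t)<v_i(t)\quad\text{for some position } t.
\end{equation}

A \emph{pattern} is a $2k$-tuple of natural numbers and stars. A vector
\emph{matches} a pattern if they agree at all unstarred positions.
Define finite lists of patterns $L_1,L_2,\ldots$ by primitive recursion.
The list $L_1$ consists of the all-star pattern. To obtain $L_{i+1}$
from $L_i$, take the first pattern $P$ matched by $v_i$, if there is
one. Replace it by all patterns which arise from $P$ by changing one
star, at a position $t$ say, to a number less than $v_i(t)$.

By $\Pi^0_1$ induction on $i$, every $v_j$ with $j\ge i$ matches some
pattern in $L_i$. Indeed, if $j>i$ and $v_j$ matches the discarded
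pattern $P$, then the position in (\ref{eq:bad}) is starred in $P$, so
$v_j$ matches one of the replacements. In particular, at every step some
pattern is replaced by finitely many patterns with fewer stars. Hence,
if $m_{i,d}$ counts the patterns in $L_i$ with $d$ stars, the ordinals
$\omega^{2k}\cdot m_{i,2k}+\cdots+\omega\cdot m_{i,1}+m_{i,0}$ form an
infinite descending sequence. This contradicts $\WO$.
\end{proof}

\section{Young symmetrizers}
\label{sec:young}

The definitions and lemmas of this section are in $\RCAo$. They involve
only finite sums, finite counting, and Gaussian elimination.

\begin{dfn}
A \emph{tableau} $T$ of shape $D$ is a numbering of the boxes of $D$ by
$1,\ldots,|D|$. Let $R_T$ and $C_T$ be the subgroups of $S_{|D|}$ which
preserve each row, respectively each column, of $T$. Put
\[
a_T=\sum_{p\in R_T}p,\qquad b_T=\sum_{q\in C_T}\sgn(q)\,q,\qquad
y_T=a_Tb_T.
\]
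When $T$ is the tableau $T_D$ which numbers $D$ row by row, we write
$a_D,b_D,y_D$. The element $y_D$ is the \emph{Young symmetrizer} of $D$.
\end{dfn}

Note that $a_Tp=a_T$ for $p\in R_T$ and $qb_T=\sgn(q)b_T$ for
$q\in C_T$. Conjugation by $g\in S_{|D|}$ carries $a_T,b_T,y_T$ to
$a_{gT},b_{gT},y_{gT}$. Since $R_T\cap C_T=\{1\}$, the coefficient of
$1$ in $y_T$ is $1$.

\begin{lem}
\label{lem:up}
If $D\subseteq E$, then $y_E=uy_Dv$ for some $u,v\in A_{|E|}$.
\end{lem}

\begin{proof}
Extend $T_D$ to a tableau $T$ of shape $E$. The row and column groups of
$T_D$ are subgroups of those of $T$. Summing over cosets gives
$a_T=ua_D$ and $b_T=b_Dv$, so $y_T=uy_Dv$. Finally, $y_E$ is a conjugate
of $y_T$.
\end{proof}

Let $t_j(D)$ be the number of boxes in the first $j$ rows of $D$.

\begin{lem}
\label{lem:dom}
Suppose $|D|\le|E|=n$ and $w\in A_n$ and $a_Dwb_E\ne0$. Then
$t_j(D)\le t_j(E)$ for all $j$. If $D=E$, then $a_Dwb_D$ is a scalar
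multiple of $y_D$.
\end{lem}

\begin{proof}
By linearity we may assume that $w$ is a permutation. Put $T=T_D$ and
$U=wT_E$, so that $a_Tb_U=a_Dwb_Ew^{-1}\ne0$. No two numbers share both
a row of $T$ and a column of $U$, for their transposition $\tau$ would
give $a_Tb_U=a_T\tau b_U=-a_Tb_U$. So a column of $U$ of length $l$
contains at most $\min(j,l)$ numbers from the first $j$ rows of $T$.
Summing over the columns gives $t_j(D)\le t_j(E)$.

If $D=E$, all of these bounds are attained, so a column of $U$ of length
$l$ contains one number from each of the first $l$ rows of $T$. We can
therefore rearrange each column of $U=wT$ to get a tableau with the same
rows as $T$. That is, $wqT=pT$ for some $q\in C_T$ and $p\in R_T$. Then
$w=pq^{-1}$, and $a_Twb_T=\pm y_T$.
\end{proof}

For $|D|=n$ let $z_D=\sum_{g\in S_n}gy_Dg^{-1}$. For $x\in A_n$ let
\[
\calS_n(x)=\{D\mid |D|=n\text{ and }z_Dx\ne0\}.
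\]
This finite set is computable from $n$ and $x$.

\begin{lem}
\label{lem:gen}
For $x\in A_n$ we have $(x)=(\{y_D\mid D\in\calS_n(x)\})$.
\end{lem}

\begin{proof}
Throughout the proof, diagrams have $n$ boxes. Each $z_D$ is central in
$A_n$. If $D\ne E$, we may assume by symmetry that $t_j(D)>t_j(E)$ for
some $j$. Then $a_DA_nb_E=0$ by Lemma \ref{lem:dom}, so
$z_Ez_D=z_Dz_E=0$. On the other hand $z_D^2\ne0$. To see this, write
$z_D=\sum_gm_gg$. The $m_g$ are integers, $m_1=n!$, and $m_{g^{-1}}=m_g$
because $g^{-1}$ is conjugate to $g$. So the coefficient of $1$ in
$z_D^2$ is $\sum_gm_g^2>0$.

It follows that the $z_D$ are linearly independent. The center of $A_n$
has the conjugacy class sums as a basis, and these are indexed by cycle
types, that is, by diagrams. Hence the $z_D$ span the center, and
$1=\sum_Dc_Dz_D$ for some $c_D\in K$. Thus $x=\sum_Dc_Dz_Dx$ lies in
$(\{y_D\mid D\in\calS_n(x)\})$.

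Conversely, let $D\in\calS_n(x)$. Then
$0\ne z_Dx=z_Dx\sum_Ec_Ez_E=c_Dz_Dxz_D$, so $y_Dgxhy_D\ne0$ for some
$g,h\in S_n$. This element lies in $(x)$, and by Lemma \ref{lem:dom} it
is a scalar multiple of $y_D$. Hence $y_D\in(x)$.
\end{proof}

\section{Chains of ideals in $K[S]$}
\label{sec:chains}

In this section we construct the ideals needed for the reversal, and
then prove the main theorem.

\begin{dfn}
Let $s_j(D)$ be the number of boxes of $D$ which lie in the first $j$
rows but not in the first column. Write $D\preceq E$ if
$s_j(D)\le s_j(E)$ for all $j$. This relation is reflexive and
transitive, and it is decidable since only $j\le|D|$ need be checked.
Define the finite set
\[
G(D)=\{y_F\mid D\preceq F\text{ and $F$ fits in the $|D|\times|D|$
square}\}.
\]
\end{dfn}

\begin{lem}
\label{lem:member}
$\RCAo$ proves that $y_E\in(G(D_0)\cup\cdots\cup G(D_m))$ if and only if
$D_i\preceq E$ for some $i\le m$.
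\end{lem}

\begin{proof}
Suppose $D_i\preceq E$. Put $k=|D_i|$, and let $F$ be the part of $E$
inside the $k\times k$ square. If the first row of $E$ has at least $k$
boxes, then $s_j(F)\ge k-1\ge s_j(D_i)$ for all $j\ge1$. If not, then
$F$ and $E$ have the same first $k$ rows. In both cases $D_i\preceq F$.
So $y_F\in G(D_i)$, and $y_E\in(y_F)$ by Lemma \ref{lem:up}.

Conversely, suppose $y_E$ is a finite sum of terms $uy_Fv$, where each
$F$ satisfies $D_i\preceq F$ for some $i\le m$. Choose $n$ so large that
all $u,v$ lie in $A_n$ and that $E$ and all $F$ have at most $n$ boxes.
Lengthen the first column of $E$ to obtain a diagram $H$ with $n$ boxes.
By Lemma \ref{lem:up}, $y_H$ is also a sum of terms $uy_Fv$, with the
same $F$'s and with $u,v\in A_n$. Now $y_Hb_H=|C_{T_H}|\,y_H\ne0$, so
$a_Fwb_H\ne0$ for one of these $F$ and some $w\in A_n$. If $F$ has at
least $j$ rows, Lemma \ref{lem:dom} gives
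\[
j+s_j(F)=t_j(F)\le t_j(H)\le j+s_j(H)=j+s_j(E).
\]
Beyond the last row of $F$ the numbers $s_j(F)$ no longer increase.
Hence $F\preceq E$, and so $D_i\preceq E$ for some $i\le m$.
\end{proof}

\begin{lem}
\label{lem:rev}
$\RCAo$ proves that if $\WO$ fails, then $K[S]$ has an infinite
ascending sequence of finitely generated ideals whose union exists as a
set.
\end{lem}

\begin{proof}
Let $\alpha_0>\alpha_1>\cdots$ be ordinals below $\omega^\omega$. If
$\alpha_i=\omega^{n_1}+\cdots+\omega^{n_k}$ with
$n_1\ge\cdots\ge n_k\ge0$, let $D_i$ be the diagram with rows of lengths
\[
n_1+3,\ \ldots,\ n_k+3,\ \underbrace{2,\ \ldots,\ 2}_{i}.
\]
These diagrams have two properties.
\begin{enumerate}
\item[(a)] If $i<j$, then $D_i\not\preceq D_j$. Indeed, Cantor normal
forms are compared lexicographically. So in the first row where $D_i$
and $D_j$ differ, say row $p$, the diagram $D_i$ has more boxes, and it
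has at least $3$. Thus $s_p(D_i)>s_p(D_j)$.
\item[(b)] If $D_i\preceq E$, then $i\le|E|$, because $D_i$ has at least
$i$ boxes outside its first column.
\end{enumerate}
Let $I_m=(G(D_0)\cup\cdots\cup G(D_m))$. For $x\in A_n$, Lemmas
\ref{lem:gen} and \ref{lem:member} give
\[
x\in I_m\iff(\forall E\in\calS_n(x))\,(\exists i\le m)\,(D_i\preceq E).
\]
So the sequence $\langle I_m\rangle_{m\in\NN}$ exists by $\Delta^0_1$
comprehension. It is ascending, because
$y_{D_{m+1}}\in I_{m+1}\setminus I_m$ by (a) and Lemma \ref{lem:member}.
By (b), the right-hand side above is the same for all $m\ge n$. Thus an
element of $A_n$ lies in $\bigcup_mI_m$ if and only if it lies in $I_n$,
and the union also exists by $\Delta^0_1$ comprehension.
\end{proof}

We can now prove the theorem of Hatzikiriakou and Simpson.

\begin{thm}
\label{thm:main}
The following are pairwise equivalent over $\RCAo$.
\begin{enumerate}
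\item $\WO$.
\item $K[S]$ has no infinite ascending sequence of ideals.
\item $K[S]$ has no infinite ascending sequence of finitely generated
ideals.
\item All ideals of $K[S]$ are finitely generated.
\end{enumerate}
\end{thm}

\begin{proof}
By Lemma \ref{lem:gen}, every ideal is generated by the Young
symmetrizers which it contains. Below, ``least'' refers to the codes of
diagrams.

$1\Rightarrow2$. Given an ascending sequence
$\langle I_i\rangle_{i\in\NN}$, let $D_i$ be the least diagram with
$y_{D_i}\in I_{i+1}\setminus I_i$. If $i<j$ and $D_i\subseteq D_j$, then
$y_{D_j}\in I_{i+1}\subseteq I_j$ by Lemma \ref{lem:up}, which is false.
So $\langle D_i\rangle_{i\in\NN}$ is bad, contrary to Lemma
\ref{lem:bad}.

$1\Rightarrow4$. Given an ideal $I$ which is not finitely generated,
recursively let $D_i$ be the least diagram such that $y_{D_i}\in I$ and
$D_i$ includes none of $D_0,\ldots,D_{i-1}$. There is such a diagram,
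since otherwise $y_{D_0},\ldots,y_{D_{i-1}}$ would generate $I$, by
Lemma \ref{lem:up}. Again we have a bad sequence, contrary to Lemma
\ref{lem:bad}.

The implication $2\Rightarrow3$ is trivial. Finally, if $1$ fails, then
the sequence $\langle I_m\rangle_{m\in\NN}$ of Lemma \ref{lem:rev}
refutes $3$. Its union is an ideal which refutes $4$, because any finite
subset of the union lies in a single $I_m$. Thus $3\Rightarrow1$ and
$4\Rightarrow1$.
\end{proof}

\section{The base theory $\RCAos$}
\label{sec:star}

The theory $\RCAos$ has exponentiation and $\Sigma^0_0$ induction in
place of $\Sigma^0_1$ induction \cite[\S X.4]{sosoa}. In this section we
recover the equivalence for ideals in \cite[Theorem 5.4]{hs}. As in that
paper, an infinite sequence may now be indexed by any unbounded subset
of $\NN$. We take finite sums in $K$ as given, since they are needed to
multiply in $K[S]$.

\begin{thm}
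Over $\RCAos$, the statement that $K[S]$ has no infinite ascending
sequence of ideals is equivalent to $\RCAo+\WO$.
\end{thm}

\begin{proof}
In $\RCAo$ every unbounded set can be enumerated in increasing order. So
by Theorem \ref{thm:main} it suffices to produce an ascending sequence
from a failure of $\Sigma^0_1$ induction.

For $k\ge1$, let $S_n$ act on the words of length $n$ in the letters
$1,\ldots,k$ by permuting positions. Put $x\in A_n$ into $J_k$ if $x$
annihilates the vector space with these words as a basis. This condition
is unaffected by increasing $n$, and it is $\Delta^0_1$ in $x$ and $k$.
So the $J_k$ form a sequence of ideals, and $J_l\subseteq J_k$ for
$l>k$. The inclusion is strict, because $\sum_{g\in S_{k+1}}\sgn(g)g$
annihilates every word of length $k+1$ with a repeated letter, but not
the word $1\,2\cdots(k+1)$.

It remains to find a descending sequence of subscripts, for which we use
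the argument of \cite[Lemma 5.2]{hs}. Let
$\Phi(m)\equiv\exists j\,\Theta(m,j)$, with $\Theta$ bounded, hold at
$0$, be preserved by successor, and fail at $r$. Let $f(i)\le r$ be the
least $m$ such that $\neg(\exists j<i)\,\Theta(m,j)$. Then $f$ is
nondecreasing. Also $\Phi(f(i))$ holds, since either $f(i)=0$ or
$\Phi(f(i)-1)$ holds. Hence $f(i')>f(i)$ for all sufficiently large
$i'$. So $X=\{i\mid f(i)<f(i+1)\}$ is unbounded, and on $X$ the function
$r-f(i)$ is positive and strictly decreasing. Therefore
$\langle J_{r-f(i)}\rangle_{i\in X}$ is ascending.
\end{proof}

\end{document}
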